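\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A Short Proof of Ergodicity and Accessibility for Partially
Hyperbolic Diffeomorphisms without Periodic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng and Ures proved that a $C^2$ conservative partially hyperbolic
diffeomorphism of a closed 3-manifold is ergodic if it has no periodic points.
We give a short proof, which works in every dimension when the center is
one-dimensional. We also reprove their accessibility theorem for 3-manifolds
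whose fundamental group is not virtually solvable. The argument rests on the
closing lemma and on circle dynamics. It uses no center foliation, no geometry
at infinity and no classification theorem.
\end{abstract}

{\bf Keywords}: Partial hyperbolicity, ergodicity, accessibility, closing
lemma, transverse measures.

{\bf MSC}: 37A25; 37C86; 37D30; 37E10.

\tableofcontents

\section{Introduction}

Hertz, Hertz and Ures \cite{HHU08b} conjectured that conservative partially
hyperbolic diffeomorphisms of 3-manifolds can fail to be ergodic for only one
geometric reason. Feng and Ures \cite{FU24} showed that in the absence of
periodic points they do not fail at all. The purpose of this paper is to prove
their results by an elementary argument.

Let $M$ be a closed connected manifold. A diffeomorphism $f:M\to M$ is
\emph{partially hyperbolic} if there are a continuous invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ into nonzero bundles and a Riemannian metric for
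which
\[
\|Df\,v^s\|<\min\{1,\|Df\,v^c\|\}
\quad\text{and}\quad
\max\{1,\|Df\,v^c\|\}<\|Df\,v^u\|
\]
whenever $v^s,v^c,v^u$ are unit vectors of the three bundles at a common point.
It is \emph{conservative} if it preserves a smooth volume, and
\emph{accessible} if any two points are joined by a path made of stable and
unstable arcs. Accessibility lets one carry the Hopf argument over from
uniformly hyperbolic systems: for $C^2$ conservative maps with $\dim E^c=1$, it
implies ergodicity \cite{HHU08a,BW10}. A torus tangent to $E^s\oplus E^u$
prevents accessibility, and this suggests the conjecture.

\begin{conj}[Ergodicity Conjecture \cite{HHU08b}]
A $C^r$ $(r>1)$ conservative partially hyperbolic diffeomorphism of a closed
3-manifold is ergodic unless some embedded torus is tangent to
$E^s\oplus E^u$.
\end{conj}

The conjecture was first verified on particular manifolds and in particular
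isotopy classes; see for instance \cite{HHU08b,GS20,HHU20}. For fundamental
groups that are not virtually solvable, Fenley and Potrie \cite{FP25} have
since deduced it from a classification of these systems as collapsed Anosov
flows, together with the accessibility of that class \cite{FP24} (see also
\cite{FU26}).

In dimension three, the following is the main theorem of \cite{FU24}. We do not
know of an earlier proof in higher dimensions.

\begin{thm}\label{ergodic}
Let $f$ be a $C^2$ conservative partially hyperbolic diffeomorphism of a closed
manifold, with $\dim E^c=1$. If $f$ has no periodic points, then $f$ is
ergodic.
\end{thm}

Feng and Ures derive their theorem from a statement about accessibility, which
we also reprove. Here $NW(f)$ is the non-wandering set.

\begin{thm}\label{accessible}
Let $M$ be a closed 3-manifold whose fundamental group is not virtually
solvable. Then every $C^1$ partially hyperbolic diffeomorphism $f$ of $M$ with
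$NW(f)=M$ and no periodic points is accessible.
\end{thm}

The proof of Theorem \ref{accessible} in \cite{FU24} uniformizes the leaves of
a foliation tangent to $E^s\oplus E^u$ and studies how stable curves approach
their ideal circles. Ergodicity is then obtained from the classification of
partially hyperbolic maps on manifolds with virtually solvable fundamental
group. Later work in dimension three removes the non-wandering hypothesis from
Theorem \ref{accessible} \cite{FU25} and lowers the regularity in Theorem
\ref{ergodic} to $C^{1+\alpha}$ \cite{Feng25}. We do not treat these two
refinements.

Our strategy is as follows. If $f$ is not accessible, then $E^s\oplus E^u$ is
tangent to a foliation, and by the closing lemma no orbit meets a plaque twice.
Hence two iterates of a center arc are never nested, as seen across the
plaques. Now a tiny center arc near a point with dense orbit has tiny iterates
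all over $M$, so it can have no long iterate. We choose such an arc joining a
point $p$ to $f^n(p)$. Its iterates under $f^n$ form a curve, and expansivity
forces this curve to close up. The dynamics on the resulting circle has
irrational rotation number. Its ergodicity for Lebesgue measure gives Theorem
\ref{ergodic}. Its invariant measure spreads to a transverse invariant measure
for the foliation, so that $M$ fibers over the circle, and this gives Theorem
\ref{accessible}.

Several ideas are borrowed. Nested center arcs are used to create periodic
points in \cite[Theorems 1 and 3.10]{HHU07} and \cite[Lemma 6.3]{HHU20}, where
the arcs are known to be long at all large times. The device of smoothing $E^c$
and applying Brouwer's theorem comes from \cite[Theorem 2]{HHU07}. The passage
from a periodic center circle to ergodicity is due to Hammerlindl, Hertz and
Ures \cite[Theorem 1.2]{HHU20}. They also report that Saghin and Yang announced
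the existence of such a circle for $C^2$ conservative maps of 3-manifolds
without periodic points. Our transverse measure is analogous to the invariant
center metric of Bonatti and Zhang \cite{BZ20}, who assume that all short
center arcs stay short. The fibration is built as by Schwartzman \cite{Sch57}
and Tischler \cite{Tis70}. Our contribution is the direct construction of the
circle and of the measure.

Section \ref{circle} constructs the circle. Sections \ref{measure} and
\ref{proof} prove Theorem \ref{accessible}. Theorem \ref{ergodic} is proved in
Section \ref{pf_ergodic}, which can be read immediately after Section
\ref{circle}.

\section{Preliminaries}

\subsection{Non-wandering property}

The bundles $E^s$ and $E^u$ are tangent to invariant foliations
\cite{BP74,HPS77}, whose leaves we denote by $W^s(x)$ and $W^u(x)$. Like
\cite{FU24}, we start from the following result of Hertz, Hertz and Ures.

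\begin{thm}[{\cite[Lemma 3.1, Remark 3.2]{HHU07}, \cite[Appendix A]{HHU08a}}]
\label{foliation}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism with $\dim E^c=1$,
$NW(f)=M$ and no periodic points. Suppose that $f$ is not accessible. Then:
\begin{enumerate}
\item There is an $f$-invariant $C^0$ foliation $\F$ with $C^1$ leaves tangent
to $E^s\oplus E^u$. Its leaves are the accessibility classes, that is, the
minimal nonempty sets saturated by both stable and unstable leaves.
\item The only closed $f$-invariant unions of leaves of $\F$ are $\emptyset$
and $M$.
\end{enumerate}
\end{thm}

Recall that $NW(f)=M$ if and only if forward recurrent points are dense, and
that a generic point is then recurrent in both directions. The next statement
is \cite[Theorem 3.5]{HHU07}, and its proof goes back to Brin \cite{Bri75}.

\begin{cor}\label{transitive}
Under the hypotheses of Theorem \ref{foliation}, a generic point has dense
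forward orbit and dense backward orbit.
\end{cor}

\begin{proof}
Let $U\neq\emptyset$ be open and invariant. If $x\in U$ is forward recurrent,
the orbit of any $y\in W^s(x)$ accumulates on $x$, so $y\in U$. Such points $x$
are dense in $U$, so $\overline U$ is saturated by stable leaves. The same
holds for unstable leaves, hence $\overline U=M$. Thus a generic point has
dense orbit, and by recurrence both halves of that orbit are dense.
\end{proof}

The hypotheses of Theorem \ref{foliation} pass to the positive iterates of $f$,
which have the same recurrent points as $f$. They also pass to a lift of $f$ to
a connected double cover. Indeed, let $\tau$ be the deck involution and let $x$
lie over a recurrent point. Then $\omega(x)$ contains $x$ or $\tau x$, and in
the second case $x\in\omega(\tau x)\subset\omega(x)$ as well.

If $E^c$ is orientable, we replace $f$ by $f^2$. Otherwise we replace it by the
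lift $v\mapsto Df\,v/\|Df\,v\|$ to the double cover formed by the unit vectors
of $E^c$. Until the end of Section \ref{measure} we may therefore assume:
\begin{itemize}
\item[(H)] $f$ satisfies the hypotheses of Theorem \ref{foliation}, the bundle
$E^c$ is oriented, and $f$ preserves its orientation.
\end{itemize}

\subsection{Hyperbolicity along the leaves}

Let $d_\F$ be the distance along the leaves of $\F$, infinite between different
leaves, and let $\F_\beta(x)=\{y:d_\F(x,y)<\beta\}$. Fix $L\geq1$ with
$\|Df^{\pm1}\|\leq L$.

\begin{defn}
A \emph{$\beta$-chain} from $x_0$ to $x_n$ is a sequence $x_0,\dots,x_n$, with
$n\geq1$, such that $x_{k+1}\in\F_\beta(f(x_k))$ for $0\leq k<n$. It is
\emph{closed} if $x_n=x_0$.
\end{defn}

Inside the leaves of $\F$ the strong foliations have uniform local product
structure: the point $[y,z]=W^s_{loc}(y)\cap W^u_{loc}(z)$ is defined, and
depends continuously on $y$ and $z$, when $d_\F(y,z)$ is small. So expansivity
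and the Anosov closing lemma hold along the leaves, with the usual proofs.

\begin{lem}\label{hyperbolic}
There are $\rho,\delta>0$ with the following properties.
\begin{enumerate}
\item For every $\eps>0$ there is $N$ such that $d_\F(y,z)\leq\eps$ whenever
$d_\F(f^jy,f^jz)\leq\rho$ for all $|j|\leq N$.
\item There is no closed $\delta$-chain.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\rho$ is small, then $f^j[y,z]=[f^jy,f^jz]$ for $|j|\leq N$. Taking
$j=-N$ and $j=N$, we see that the distances from $[y,z]$ to $y$ and to $z$ are
exponentially small in $N$.

(2) The proof of the shadowing lemma in \cite[Chapter 3]{Bow75} uses only the
bracket, the uniform contraction rates and the compactness of closed local
discs. It therefore applies to $d_\F$. For small $\delta$, a closed
$\delta$-chain of length $n$, repeated periodically, is $\rho/2$-shadowed by
the orbit of some point $y$. It is also shadowed by the orbit of $f^ny$, so
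$f^ny=y$ by (1). This contradicts (H).
\end{proof}

\subsection{Center arcs and boxes}

Let $X$ be the positive unit vector field spanning $E^c$. A \emph{center curve}
is an integral curve of $X$, and a \emph{center arc} is a compact piece
$\sigma$ of one. Its length is denoted by $|\sigma|$. By Peano's theorem,
center curves exist through every point and can be prolonged indefinitely. We
do not need them to be unique.

Fix finitely many compact foliation boxes for $\F$, with plaques of
$d_\F$-diameter less than $\delta$, and $r_0>0$ such that every closed ball of
radius $r_0$ lies in one of them. We call them simply \emph{boxes}. Each box
has a continuous \emph{height} function $h$, whose level sets are the plaques
and which increases strictly along center curves. Since $X$ is uniformly
transverse to $\F$, we have:
\begin{itemize}
\item[(T)] For every $\ell>0$ there is $\eta>0$ such that, if $d(y,p)<\eta$,
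any center curve followed from $y$ towards the plaque of $p$ reaches that
plaque after length less than $\ell$, at a point of $\F_\ell(p)$.
\end{itemize}

\section{A Periodic Center Circle}\label{circle}

\subsection{Center arcs that stay short}

\begin{lem}\label{nesting}
Let $\sigma$ be a center arc and $n\neq0$. If $\sigma$ and $f^n\sigma$ lie in
the same box, then neither of the intervals $h(\sigma)$ and $h(f^n\sigma)$
contains the other.
\end{lem}

\begin{proof}
By symmetry we may assume $n>0$. If the intervals are nested, then
$h\circ f^n-h$ is $\leq0$ at one end of $\sigma$ and $\geq0$ at the other. So
it vanishes at some $x\in\sigma$. Then $x$ and $f^nx$ lie in one plaque, and
$x,fx,\dots,f^{n-1}x,x$ is a closed $\delta$-chain. This contradicts Lemma
\ref{hyperbolic}.
\end{proof}

\begin{prop}\label{short}
For every $\eps>0$ there is a nonempty open set $V$ such that
$|f^n\sigma|<\eps$ for all center arcs $\sigma\subset V$ and all $n\in\Z$.
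\end{prop}

\begin{proof}
We may assume $\eps<r_0$. The center arcs of length $\eps$ form a compact
family, and heights increase strictly along them. So there is
$\eta\in(0,r_0/2)$ such that, for every such arc $\tau$ with midpoint $z$,
\[
h\bigl(B(z,2\eta)\bigr)\subset\operatorname{int}h(\tau)
\]
in any box containing $\overline B(z,r_0)$. By Corollary \ref{transitive}, some
orbit segment $x,fx,\dots,f^kx$ is $\eta$-dense in $M$. Let $V$ be a
neighborhood of $x$ such that $V,fV,\dots,f^kV$ have diameter less than $\eta$.

Suppose that $\sigma\subset V$ and $|f^n\sigma|\geq\eps$. Shorten $\sigma$ so
that $|f^n\sigma|=\eps$, and let $z$ be the midpoint of $f^n\sigma$. For some
$j\in\{0,\dots,k\}$ we have $f^j\sigma\subset f^jV\subset B(z,2\eta)$. Then
$h(f^j\sigma)\subset\operatorname{int}h(f^n\sigma)$. In particular $j\neq n$,
and this contradicts Lemma \ref{nesting}.
\end{proof}

\subsection{Closing along the center}

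\begin{lem}\label{closing}
Let $V$ be a nonempty open set. For arbitrarily large $n$, there is a center
arc in $V$ whose endpoints are of the form $p$ and $f^np$.
\end{lem}

\begin{proof}
Take a forward recurrent point $x\in V$. Below, $n$ tends to infinity along a
sequence for which $f^nx\to x$. We work in the exponential chart at $x$, write
vectors as $w=w^s+tX(x)+w^u$, and use the norm
$\|w\|=\max\{|w^s|,|t|,|w^u|\}$.

Let $r>0$ be small and $\|w\|\leq r$. Let $a\in W^s_{loc}(x)$ be the point with
stable coordinate $w^s$, and let $b\in W^u_{loc}(f^nx)$ be the point with
unstable coordinate $-w^u$. Since $f^{-n}b\in W^u_{loc}(x)$, we can define
\[
z=[f^{-n}b,a]=W^s_{loc}(f^{-n}b)\cap W^u_{loc}(a).
\]
As $n\to\infty$ we have $f^{-n}b\to x$, hence $z\to[x,a]=a$. We also have
$d(f^nz,b)\to0$, by contraction of stable leaves. Both limits are uniform in
$w$.

Let $\psi$ be the flow of a smooth vector field $Y$ uniformly close to $X$, and
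consider the continuous map
\[
G(w)=\psi_t(z)-f^nz,\qquad\|w\|\leq r.
\]
Choose $r$ small, then $n$ large and $Y$ close to $X$. By continuity of the
three bundles, $\psi_t(z)$ is then within $r/2$ of $w^s+tX(x)$, and $f^nz$ is
within $r/2$ of $-w^u$. So $w\mapsto w-G(w)$ maps the ball $\|w\|\leq r$ into
itself. By Brouwer's theorem, $G$ has a zero.

We obtain an orbit segment of $Y$, of duration at most $r$, with endpoints $z$
and $f^nz$. It lies within distance $O(r)$ of $x$, hence in a fixed compact
subset of $V$. Keep $r$ and $n$ fixed and let $Y\to X$. By the
Arzel\`a--Ascoli theorem, a subsequence of these segments converges to the
required center arc.
\end{proof}

\begin{prop}\label{periodiccircle}
There is a $C^1$ embedded circle $C$ tangent to $E^c$ such that $f^n(C)=C$ for
some $n\geq1$.
\end{prop}

\begin{proof}
Decrease $\rho$ so that $d_\F(y,z)\leq L\rho$ implies $d_\F(y,z)\leq2d(y,z)$.
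Put $\eps=\rho/10$, and take the corresponding $N$ and $V$ from Lemma
\ref{hyperbolic} and Proposition \ref{short}. Lemma \ref{closing} gives $n>N$
and a center arc $\sigma\subset V$ with endpoints $p$ and $f^np$. Every iterate
of the arc $\sigma\cup f^n\sigma$ is shorter than $2\eps$. Hence $\sigma$ lies
in the $f$-invariant set
\[
Z=\{z\in M:\ d(f^jz,f^{j+n}z)\leq2\eps\text{ for all }j\in\Z\}.
\]

\noindent\textbf{Claim:} If $y,z\in Z$ and $d_\F(y,z)\leq\rho L^{-n}$, then
$y=z$.

\smallskip
Write $d_j=d_\F(f^jy,f^jz)$, so that $d_j\leq\rho$ for $|j|\leq n$. Suppose
that $d_j\leq\rho$ for $|j|\leq J$, where $J\geq n$. Since $n>N$, Lemma
\ref{hyperbolic}(1) gives $d_{J+1-n}\leq\eps$. By the definition of $Z$, it
follows that $d(f^{J+1}y,f^{J+1}z)\leq5\eps$. As $d_{J+1}\leq L\rho$, we get
$d_{J+1}\leq10\eps=\rho$. In the same way $d_{-J-1}\leq\rho$. By induction
$d_j\leq\rho$ for all $j$, and Lemma \ref{hyperbolic}(1) proves the claim.

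\smallskip
Since $f$ preserves the orientation of $E^c$, the arcs $f^{kn}\sigma$,
$k\in\Z$, fit together end to end into a center curve. Each has length at least
$\min_xd(x,f^nx)>0$. So we get an integral curve $\gamma:\R\to Z$ of $X$ whose
image $C$ is $f^n$-invariant.

As $M$ is compact, there are times $t_1,t_2$ with $t_2-t_1>1$ and with
$\gamma(t_1),\gamma(t_2)$ as close as we wish. By (T), after a slight change of
$t_2$ these points are close in the same leaf. The claim gives
$\gamma(t_1)=\gamma(t_2)$.

Whenever $\gamma(t_1)=\gamma(t_2)$, the two branches of $\gamma$ through this
point cross the same nearby plaques, and by the claim they cross them at the
same points. Both have velocity $X$, so $\gamma(t_1+t)=\gamma(t_2+t)$ for small
$t$. The set of $t$ satisfying this equality is thus open and closed, and
equals $\R$. Therefore $\gamma$ is periodic, and is injective modulo its least
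period.
\end{proof}

\section{A Transverse Invariant Measure}\label{measure}

Since (H) passes to iterates, we now assume $f(C)=C$. The map $f|_C$ has no
periodic points. By Poincar\'e's theorem there is a continuous monotone map
$\theta:C\to\R/\Z$ of degree one with $\theta\circ f=\theta+\alpha$ and
$\alpha$ irrational. Let $\nu$ be the non-atomic invariant probability measure
on $C$ that gives an arc $I$ the length of $\theta(I)$. We shall transport
$\nu$ along chains.

Chains can be perturbed. If $\xi=(x_0,\dots,x_n)$ is a $\beta$-chain, every
$y_0$ near $x_0$ starts a nearby $\beta$-chain $(y_0,\dots,y_n)$, obtained by
alternately applying $f$ and sliding along leaves. The plaque of $y_n$ depends
only on the plaque of $y_0$. So $\xi$ defines the germ $\phi_\xi$ of an
increasing homeomorphism from a transversal at $x_0$ to a transversal at $x_n$.
Nearby chains give the same map on plaques, and concatenation of chains
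corresponds to composition.

\subsection{Chains to and from the circle}

\begin{lem}\label{connect}
For every $x\in M$ there are a $\delta$-chain from $x$ to a point of $C$ and a
$\delta$-chain from a point of $C$ to $x$.
\end{lem}

\begin{proof}
Put $\beta=\delta/(2L)$. By (T) there is a nonempty open set $W$ all of whose
points are at leafwise distance less than $\beta$ from $C$. Let $K$ be the set
of points from which no $\beta$-chain leads to $W$. It suffices to prove that
$K$ is empty. Indeed, by moving the last point of a chain we then get a
$2\beta$-chain from any $x$ to $C$. The same applies to $f^{-1}$, and a
$2\beta$-chain for $f^{-1}$, read backwards, is a $\delta$-chain for $f$.

The set $K$ is closed, because chains can be perturbed. It contains no point
with dense forward orbit. By its definition,
\begin{equation}\label{trap}
\F_\beta(p)\subset K\quad\text{for every }p\in f(K),
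\end{equation}
and in particular $f(K)\subset K$.

Suppose $K\neq\emptyset$. By \eqref{trap}, $K$ contains an open piece of a
leaf, and hence $f(K)$ contains such a piece $D$. Take
$\ell<\min\{\beta,r_0/2\}$ and a corresponding $\eta<\ell$ from (T). By
Corollary \ref{transitive}, we can choose $y$ slightly above $D$, with dense
forward and backward orbits, such that a center arc descending from $y$ meets
$D$ within length $\eta/2$. Stop this arc at its first point $p$ in $f(K)$, and
call it $\sigma$. Since $y\notin K$, we have $p\neq y$.

Work in a box containing $\overline B(p,r_0)$. Choose $n\geq1$ with $f^{-n}y$
so close to the midpoint of $\sigma$ that
\[
d(f^{-n}y,p)<\eta\quad\text{and}\quad h(p)<h(f^{-n}y)<h(y).
\]
The arc $f^{-n}\sigma$ descends from $f^{-n}y$. Since $f^n(K)\subset f(K)$,
only its last point can belong to $K$. By \eqref{trap} and (T), it therefore
ends at or before the plaque of $p$, and it stays in the box. Thus
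$h(f^{-n}\sigma)\subset h(\sigma)$, contrary to Lemma \ref{nesting}.
\end{proof}

\subsection{Transport of the measure}

At points of $C$ we use $C$ itself as the transversal.

\begin{lem}\label{preserve}
If $\xi$ is a $\delta$-chain with both ends on $C$, then $\phi_\xi$ preserves
$\nu$.
\end{lem}

\begin{proof}
Represent $\phi_\xi$ by a map $\phi$ on an arc of $C$ so small that each of its
points $y$ is joined to $\phi(y)$ by a $\delta$-chain. Suppose that
$\nu(\phi I)\neq\nu(I)$ for a closed subarc $I$. Since $\alpha$ is irrational,
there is $m\geq1$ such that one of the arcs $\theta(I)$ and
$\theta(\phi I)+m\alpha$ lies in the interior of the other. Then one of the
arcs $I$ and $f^m(\phi I)$ contains the other, so $f^m\circ\phi$ fixes a point
$y\in I$. The chain from $y$ to $\phi(y)$, followed by $m$ steps of the orbit
of $\phi(y)$, is a closed $\delta$-chain. This contradicts Lemma
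\ref{hyperbolic}.
\end{proof}

\begin{prop}\label{transverse}
The foliation $\F$ has a holonomy invariant transverse measure that is locally
finite, non-atomic and of full support.
\end{prop}

\begin{proof}
Given $x\in M$, take $\delta$-chains $\xi$ from $x$ to $C$ and $\zeta$ from $C$
to $x$. Lemma \ref{preserve}, applied to their concatenation, gives
\[
(\phi_\xi^{-1})_*\nu=(\phi_\zeta)_*\nu
\]
as germs of measures on the set of plaques near $x$. The left side does not
involve $\zeta$, and the right side does not involve $\xi$. So this germ
$\nu_x$ depends only on $x$.

For $y$ near $x$, we can compute $\nu_y$ from a perturbation of $\xi$ ending on
$C$, which induces the same map on plaques. Hence the germs $\nu_x$ fit
together into a holonomy invariant transverse measure. Like $\nu$, it is
locally finite and non-atomic.

The chains $(x,fx)$ with $x\in C$ show that this measure restricts to $\nu$ on
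$C$. Placing $f^{-1}x$ in front of $\xi$ shows that it is $f$-invariant. Its
support is therefore a nonempty closed invariant union of leaves, and equals
$M$ by Theorem \ref{foliation}.
\end{proof}

\section{Proof of Theorem \ref{accessible}}\label{proof}

Let $\dim M=3$ and $NW(f)=M$. Suppose that $f$ has no periodic points and is
not accessible. After passing to an iterate, and to a double cover if
necessary, we may use Proposition \ref{transverse}. It suffices to show that
$\pi_1(M)$ is then solvable.

In a foliation chart, the transverse measure of the plaques below a point is a
continuous function of the point. These functions differ on overlaps by locally
constant functions. They therefore define a continuous function $H$ on the
universal cover, which each deck transformation changes by a constant, called
its period. Let $Y$ be a smooth vector field positively transverse to
$E^s\oplus E^u$, with flow $\psi$. Since the measure has full support, the
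increment of $H$ along the orbit segment $\psi_{[0,1]}(x)$ is positive. By
compactness it is bounded below, independently of $x$.

Take a smooth closed 1-form with the same periods as $H$. Its primitive differs
from $H$ by the lift of a continuous function on $M$. Approximating this
function uniformly by a smooth one and adding the differential of the latter,
we get a smooth closed form $\omega_0$ with positive integral over every
segment $\psi_{[0,1]}(x)$. This is an open condition, so we may perturb
$\omega_0$ to have rational periods. The closed form
\[
\omega=\int_0^1\psi_t^*\omega_0\,dt
\]
has the same periods as $\omega_0$, and
$\omega_x(Y)=\int_{\psi_{[0,1]}(x)}\omega_0>0$ for all $x$. After rescaling,
its group of periods is $\Z$. Integrating $\omega$ then gives a fibration
$M\to\R/\Z$ whose fiber $\Sigma$ is a closed connected surface transverse to
$Y$.

Projection along $Y$ identifies $T\Sigma$ with $(E^s\oplus E^u)|_\Sigma$. So
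$\Sigma$ carries a line field, and is a torus or a Klein bottle. The exact
sequence $1\to\pi_1(\Sigma)\to\pi_1(M)\to\Z\to1$ shows that $\pi_1(M)$ is
solvable. This proves Theorem \ref{accessible}. \qed

\section{Ergodicity}\label{pf_ergodic}

With Proposition \ref{periodiccircle} in hand, we follow the argument of
\cite[Theorem 1.2]{HHU20}. It uses three classical results. The first is the
Hopf argument in the form given by Burns and Wilkinson, whose center bunching
hypothesis is automatic when $\dim E^c=1$.

\begin{thm}[\cite{BW10}]\label{hopf}
Let $f$ be a $C^2$ conservative partially hyperbolic diffeomorphism with
$\dim E^c=1$. For every invariant measurable set $A$, the set $\widehat A$ of
Lebesgue density points of $A$ is saturated by stable and unstable leaves.
\end{thm}

\begin{thm}[Herman, Katok; {\cite[Chapter VII]{Her79},
\cite[Section 12.7]{KH95}}]\label{herman}
For a $C^2$ circle diffeomorphism without periodic points, every invariant
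Borel set has zero or full length.
\end{thm}

\begin{thm}[\cite{HPS77,Fen77}]\label{regularity}
Let $f$ be a $C^2$ partially hyperbolic diffeomorphism with $\dim E^c=1$, and
let $C$ be an invariant $C^1$ circle tangent to $E^c$. Suppose that
$\frac1n\log\|Df^n|_{E^c}\|\to0$ uniformly on $C$. Then $C$ and
$S=\bigcup_{x\in C}W^s_{loc}(x)$ are $C^2$ submanifolds, and the projection
$S\to C$ along stable leaves is a $C^1$ submersion.
\end{thm}

Here the hypothesis makes $C$ 2-normally hyperbolic, so the first assertion is
\cite[Theorem 4.1]{HPS77}. The second holds because the $C^r$ section theorem
makes $E^s$ a $C^1$ bundle over $S$; see \cite{Fen77}, and compare
\cite[Theorem B]{PSW97}.

\begin{proof}[Proof of Theorem \ref{ergodic}]
If $f$ is accessible, then it is ergodic by Theorem \ref{hopf}. Suppose that it
is not accessible. Poincar\'e recurrence gives $NW(f)=M$. Ergodicity of an
iterate, or of a lift to a double cover, implies ergodicity of $f$. So we may
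assume (H) and, by Proposition \ref{periodiccircle}, that there is an invariant
center circle $C$. The leaves of $\F$ that meet $C$ form a nonempty open
invariant set. By Theorem \ref{foliation}(2), every leaf meets $C$.

The map $f|_C$ has no periodic points, so it is uniquely ergodic. Hence
$\frac1n\log\|Df^n|_{E^c}\|$ converges uniformly on $C$ to a constant. This
constant is zero, because the length of $f^n(C)=C$ does not depend on $n$. Thus
Theorem \ref{regularity} applies, and $f|_C$ is $C^2$.

Let $A$ be an invariant set of positive volume. Then $\widehat A$ is an
invariant Borel set that agrees with $A$ up to a null set, and by Theorem
\ref{hopf} it is a union of leaves of $\F$. So $C$ contains a density point of
$A$, and $\widehat A$ has positive volume in every neighborhood of $C$. Near
$C$ the manifold $S$ is a transversal to the unstable foliation, which is
absolutely continuous \cite{BP74}. Hence $\widehat A\cap S$ has positive
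measure in $S$. This set is the preimage of $\widehat A\cap C$ under the $C^1$
submersion $S\to C$, so $\widehat A\cap C$ has positive length. By Theorem
\ref{herman}, it has full length.

If $M\setminus A$ also had positive volume, its density points would likewise
have full length in $C$. This is impossible, since no point is a density point
of both $A$ and $M\setminus A$. Therefore $f$ is ergodic.
\end{proof}

\end{document}
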